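\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\para}[1]{\smallskip\noindent{\bf #1}}

\title{Soft Degrees: Tight Bounds for Removing Degree Promises\\ from Private Graph Algorithms under Continual Observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many algorithms for continually releasing graph statistics are private only if all degrees are at most $D$. Jain, Smith and Wagaman showed how to make them node-private on every insertion-only stream of length $T$. For an edge-private base algorithm, their transformation raises the degree bound to $D+\ell$ and loses a factor $O(D+\ell)$ in privacy, where $\ell\approx\log(T/\delta)/\eps$.

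We reduce the loss to $O(DL)$, where $L=\log(2+\ell/D)$, and leave the degree bound unchanged. For node-private base algorithms we reduce the loss from $O(\ell)$ to $O(L^{3/2})$, with degree bound $2D$. The transformations take linear time and never fail on streams that keep the promise. They give pure privacy when $\ell$ is replaced by the number $n$ of nodes.

We also prove that the logarithm is necessary. The best node-to-edge stability of an online projection is $\Theta(D\log(n/D))$, and no online projection to degree $O(D)$ has constant node-to-node stability. The loss $DL$ is optimal among transformations that filter the input of a black box. Finally, in contrast with the batch model, even unrestricted transformations cannot remove the promise at constant cost in node privacy.
\end{abstract}

\section{Introduction}

In a contact network or a social network, one person's data is a node together with all of its edges. Node differential privacy hides this whole record. Under \emph{continual observation} \cite{DNPR10,CSS11}, the network grows over $T$ time steps, an answer is published at each step, and the record must stay hidden from an observer who sees every answer.

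\para{Background: Degree Promises.}
One node can be adjacent to all the others, so private graph algorithms are often designed under a promise that degrees are at most $D$ \cite{SLMVC18,FHO21}. A \emph{transformation} turns such a base algorithm into one that is node-private on all streams and behaves the same way when the promise holds. Its \emph{loss} is the ratio $\eps/\eps_0$ of the final privacy parameter to that of the base algorithm. One expects loss at least $D$ for an edge-private base, since a node can have $D$ edges, and one hopes for constant loss for a node-private base. In the batch model these values are attainable for pure privacy, if running time is ignored \cite{BCSZ18}.

The main theorem of Jain, Smith and Wagaman \cite[Theorem 4.1]{JSW24} gives online transformations that pay an additional term $\ell\approx\log(T/\delta)/\eps$, in both the loss and the degree bound. They observe that an online degree-bounding projection with good node-to-node stability would avoid their construction, and they leave its existence open.

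\subsection{Our Results}

For $\delta>0$ let $\ell=\ln(2T/\delta)/\eps$. For $\delta=0$ let $\ell=n$, a public bound on the number of nodes. Throughout,
\[
L=\ln(2+\ell/D).
\]

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|c|c|}
\hline
Base algorithm & Reference & Degree bound & Loss & Lower bound\\ \hline\hline
edge-private & \cite{JSW24} & $D+O(\ell)$ & $O(D+\ell)$ & \\
 & this paper & $D$ & $O(DL)$ & $\Omega(DL)$\\ \hline
node-private & \cite{JSW24} & $D+O(\ell)$ & $O(\ell)$ & \\
 & this paper & $2D$ & $O(L^{3/2})$ & $\Omega(L)$\\ \hline
\end{tabular}
\caption{Transformations to node privacy. Those of \cite{JSW24} need $\delta>0$ and are shown for constant failure probability. The lower bounds are for wrappers (Definition~\ref{def:wrapper}), when $0<\delta\le\min\{\eps^2,1/T\}$, $T\ge L$, and $L$ exceeds an absolute constant.}
\label{tab}
\end{table}

\para{Transformations with Logarithmic Loss.}
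Theorem~\ref{thm:main} gives the upper bounds in Table~\ref{tab}. For constant $D$ and $\eps$, the loss falls from $\log(T/\delta)$ to $\log\log(T/\delta)$. If we allow the base algorithm degree $O(D+\ell)$, as \cite{JSW24} do, the loss for node-private bases becomes constant. Section~\ref{sec:apps} derives better error bounds for counting edges, triangles, stars and components, and for degree histograms.

\para{Optimal Stability.}
Our projection has expected node-to-edge stability $O(D\log(2+n/D))$ on all streams with at most $n$ nodes. No online projection does better, up to a constant factor, once $T\ge\log n$. An online projection to degree $O(D)$ has node-to-node stability $\Omega(\log(n/D))$, and ours achieves $O(\log^{3/2}(2+n/D))$. So the projection asked about in \cite{JSW24} exists with polylogarithmic stability, but not with constant stability.

\para{Limits of All Transformations.}
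Theorem~\ref{thm:lower} shows that the loss $DL$ is optimal for \emph{wrappers}, which filter the input of one execution of the base algorithm and may halt. This class contains our transformations and those of \cite{JSW24}. For arbitrary transformations we prove a loss of $\Omega(D\sqrt{\log(1/(\eps D))})$ for edge-private bases. Thus the extension theorem of \cite{BCSZ18} has no online analogue.

Three gaps remain. For node-private bases our bounds differ by a factor $\sqrt L$. For arbitrary transformations we prove only the square-root bound above. For pure privacy, the wrapper lower bound matches $D\log n$ when $\eps$ is polynomially small in $n$, but gives only $\log\log n$ for constant $\eps$ and $D$.

\subsection{Techniques}

\para{Soft Degrees.}
Each node carries a \emph{load}. An arriving edge adds the same amount to both endpoints, and this amount is a decreasing function of the \emph{product} of their loads. Inserting a node perturbs the loads by $O(1)$ in $\ell_1$. The perturbation never grows, but it can travel, and it affects the output at each node that it visits. The product rule makes each move an averaging step with respect to the loads themselves. Since loads increase, the perturbation is diluted whenever it affects the output. An entropy potential shows that this can happen only logarithmically many times.

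\para{Joining Trees at Their Roots.}
The lower bounds build two rooted trees backwards in time, by repeatedly joining their roots with an earlier edge. That edge is isolated when it arrives, so an online algorithm has to keep it. A four-term identity shows that its effect can be added to the difference between the influences of the two roots. Each round at most doubles the trees, which leaves room for logarithmically many rounds.

\subsection{Related Work}

We use the model of \cite{JSW24}, their edge-stable version of the projection of \cite{BBDS13}, and their online form of Propose-Test-Release \cite{DL09}. The closest later work is that of Aden-Ali, Sealfon, Smith, Steinke and Ullman \cite{ASSSU26}, who obtain node privacy from node-stable graph projections. We could not consult their theorem statements, so we make no quantitative comparison. In particular, we claim no priority for the special case of constant loss with an enlarged degree bound. A batch reduction from node to edge privacy appears in \cite{N2E}.

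Several ingredients are familiar. Randomized degree cutoffs appear in \cite{KNRS13}. Our loads resemble the potentials used for online fractional vertex cover \cite{WW15}. Lemma~\ref{lem:round} is a variant of amplification by subsampling \cite{BBG18}. Averaging a Lipschitz map over translations to make it nearly additive goes back to Lindenstrauss \cite{Lin64}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:proj} analyzes the projections, Section~\ref{sec:trans} proves the main theorem, and Section~\ref{sec:apps} applies it. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}\label{sec:prelim}

A \emph{graph stream} consists of $T$ batches of nodes and edges that together form a simple graph. No edge arrives before its endpoints. A stream or prefix is \emph{$D$-bounded} if its graph has maximum degree at most $D$, where $D\ge1$ is an integer. \emph{Node neighbors} differ by one node and its edges. \emph{Edge neighbors} differ by one edge, one isolated node, or one degree-one node with its edge. Node and edge \emph{distance} are the corresponding path metrics. As in \cite{JSW24}, edges are processed one by one, ordered by arrival time and then by identifiers.

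Write $X\approx_{\eps,\delta}Y$ if $\Pr[X\in A]\le e^\eps\Pr[Y\in A]+\delta$ for all events $A$, and likewise with $X,Y$ exchanged. An online algorithm is \emph{$(\eps,\delta)$-node-DP} (or \emph{edge-DP}) if its output sequences on any two fixed node (or edge) neighbors satisfy this relation. It is \emph{$D$-restricted} DP if this is required only for $D$-bounded neighbors. We omit $\delta$ when it is zero. Constants in $O(\cdot)$ are absolute unless stated otherwise. Running times count real operations, including exponentials, logarithms and sampling.

We use composition, post-processing and the following facts.
\begin{itemize}
\item[(F1)] \emph{Group privacy.} Inputs at distance $r$ give outputs satisfying $\approx_{r\eps,\,re^{r\eps}\delta}$.
\item[(F2)] \cite[Theorem 3.3(1a)]{JSW24}. There is a linear-time online projection to $D$-bounded streams that only drops edges, preserves $D$-bounded prefixes, and maps edge neighbors to edge distance at most $3$. Composing with it makes a $D$-restricted $(\eps_0,\delta_0)$-edge-DP algorithm $(3\eps_0,3e^{3\eps_0}\delta_0)$-edge-DP on all streams.
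\item[(F3)] \cite[Theorem 3.23]{DR14}. Let $q_1,q_2,\dots$ have sensitivity $1$. Let $\nu_0\sim\mathrm{Lap}(4/\eps)$ and $\nu_t\sim\mathrm{Lap}(8/\eps)$ be independent. For fixed $\tau$, the first $t$ with $q_t+\nu_t\ge\tau+\nu_0$ is $\eps/2$-DP.
\end{itemize}

\section{Stable Projections from Soft Degrees}\label{sec:proj}

The projections have parameters $D$ and $\lambda\ge1$. Let $\eta=1/(32D)$ and
\[
F(s)=\min\Big\{1,\ \max\Big\{0,\ \frac{\ln(1+e^{\lambda(6-s)})-e^{-\lambda}}{\lambda}\Big\}\Big\}.
\]
This function is Lipschitz and nonincreasing. It equals $1$ for $s\le4$ and $0$ for $s\ge7$. Since $x/(1+x)\le\min\{1,\ln(1+x)\}$ for $x\ge0$, almost everywhere
\begin{equation}\label{eq:F}
|F'|\le\min\{1,\ \lambda F+e^{-\lambda}\}.
\end{equation}
Also fix a nonincreasing function $\psi$, with Lipschitz derivative, that equals $1$ up to $67/64$ and equals $0$ from $17/16$ on.

\begin{center}
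\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 1.} The projections $\Pi^{\rm edge}$ and $\Pi^{\rm node}$.

When a node $v$ arrives, output it, set $a_v=1$, and draw an independent $\theta_v$ with $\Pr[\theta_v>a]=\psi(a)$.

When an edge $e=\{u,v\}$ arrives:
\begin{enumerate}
\item $\Pi^{\rm edge}$ outputs $e$ independently with probability $y_e=\psi(a_u)\psi(a_v)$.\\
$\Pi^{\rm node}$ outputs $e$ if both endpoints \emph{approve} it, where $u$ approves if $a_u<\theta_u$.
\item Let $w_e=\eta F(a_ua_v)$. Add $w_e$ to both $a_u$ and $a_v$, whether or not $e$ was output.
\end{enumerate}}}
\end{center}

The loads $a_v$ are deterministic and nondecreasing. Call $v$ \emph{heavy} if $a_v>67/64$. The \emph{excess} after time $t$ is $Q_t=\sum_v(a_v-33/32)_+$, so at most $64Q_t$ nodes are heavy at that time.

\begin{lemma}\label{lem:basic}
All loads lie in $[1,8]$, and both projections output $2D$-bounded streams. If the prefix through time $t$ is $D$-bounded, it is output unchanged and $Q_t=0$.
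\end{lemma}
\begin{proof}
A load increases only while it is below $7$, and then by at most $\eta$. If $e$ is output, both loads are below $17/16=1+2D\eta$, so $w_e=\eta$. This happens at most $2D$ times at any node. On a $D$-bounded prefix all loads are at most $1+D\eta=33/32$.
\end{proof}

\subsection{Stability of the Projections}

Let $S'$ be obtained from $S$ by adding a node $v^+$ and its edges. Primes denote quantities in the run on $S'$. We regard both runs as processing the edges of $S'$, with $w_e=y_e=0$ for edges at $v^+$. A node $u$ of $S$ approves an initial segment of its edges in $S'$. Let $\mu_u$ and $\mu'_u$ be the laws of the length of this segment in the two runs.

\begin{theorem}[Stability]\label{thm:stab}
For every $t$ we have $|Q_t-Q'_t|\le14$. Suppose further that at most $k\ge1$ nodes become heavy in either run, counted together, and that $\lambda\ge4+\ln(1+k/D)$. Then
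\begin{enumerate}
\item \textbf{(Node-to-edge.)} $\sum_e|y_e-y'_e|=O(D\lambda)$.
\item \textbf{(Node-to-node.)} $\sum_{u\ne v^+}\TV(\mu_u,\mu'_u)=O(\lambda^{3/2})$.
\end{enumerate}
\end{theorem}

Couple the independent choices optimally, one by one. The outputs of $\Pi^{\rm edge}$ are then at expected edge distance $O(D\lambda)$, and those of $\Pi^{\rm node}$ are at expected node distance $O(\lambda^{3/2})$. Taking $k=n$ gives the bounds in the introduction.

The proof first writes each update as an averaging step. It then bounds a potential and the total movement of the perturbation in terms of each other.

\subsection{Comparing the Two Runs}

Let $V$ be the node set of $S$, and let $H\subseteq V$ contain its nodes that become heavy in either run. Edges of $S$ are \emph{ordinary}. For $v\in V$ define the current values
\[
\Delta_v=a'_v-a_v,\qquad m_v=(a_v+a'_v)/2\in[1,8],\qquad q_v=\Delta_v/m_v,
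\]
and let $\bar w_e=(w_e+w'_e)/2$. In expressions attached to an edge, these values are taken just before that edge is processed.

For an ordinary edge $e=\{u,v\}$ we have the identity $a'_ua'_v-a_ua_v=m_um_v(q_u+q_v)$. Therefore
\[
w'_e-w_e=-c_e(q_u+q_v),\qquad c_e=\eta\kappa_em_um_v,
\]
where $\kappa_e$ is the absolute secant slope of $F$ between the two products (zero if they coincide). By \eqref{eq:F} and monotonicity of $F$,
\begin{equation}\label{eq:c}
c_e\le\tfrac14\min\{m_u,m_v\},\qquad c_e\le64\eta,\qquad c_e\le128\lambda\bar w_e+64\eta e^{-\lambda}.
\end{equation}
If $e$ does not meet $H$, both products are below $4$ and $c_e=0$. Processing $e$ replaces $\Delta_u$ by $(m_u-c_e)q_u-c_eq_v$, so
\begin{equation}\label{eq:send}
|\Delta_u^{\rm new}|\le|\Delta_u|-c_e|q_u|+c_e|q_v|.
\end{equation}
We say that $u$ \emph{sends} $c_e|q_u|$ to $v$. Thus ordinary edges do not increase $\|\Delta\|_1$.

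An edge $\{v^+,u\}$ adds $w'_e$ to $\Delta_u$. These amounts total at most $7$, since they are also added to the load of $v^+$. Hence $\|\Delta\|_1\le7$ always. The node $v^+$ contributes at most $7$ to $Q'_t$, which proves $|Q_t-Q'_t|\le14$.

\subsection{The Dilution Potential}

From now on assume the further hypotheses of Theorem~\ref{thm:stab}. Let $\Delta^*$ be the maximum of $|\Delta_v|$ over all $v\in V$ and all moments. Set
\[
\rho=1/k,\qquad p_e=|q_u|+|q_v|+\rho,\qquad B=1+\ln(1+k\Delta^*).
\]

\begin{lemma}\label{lem:pot}
With both sums over ordinary edges,
\[
\sum_e\frac{c_e(q_u+q_v)^2}{p_e}=O(B),\qquad\sum_{e\cap H\ne\emptyset}\bar w_ep_e=O(B).
\]
\end{lemma}
\begin{proof}
Let $g$ be the even convex function with $g(0)=g'(0)=0$ and $g''(q)=1/(|q|+\rho)$. The potential $\Psi=\sum_{v\in V}m_vg(\Delta_v/m_v)$ is nonnegative and starts at zero. Writing $q=\Delta/m$,
\[
\big|\partial_\Delta[mg(\Delta/m)]\big|=\ln(1+|q|/\rho),\qquad
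-\partial_m[mg(\Delta/m)]=|q|-\rho\ln(1+|q|/\rho)\ge\max\{0,\ |q|/2-\rho\}.
\]
An edge at $v^+$ therefore raises $\Psi$ by at most $w'_eB$, for a total of at most $7B$. We process an ordinary edge in two stages.

First update $\Delta_u,\Delta_v$ with $m_u,m_v$ fixed. Then $q_u$ becomes $(1-\alpha)q_u+\alpha(-q_v)$, where $\alpha=c_e/m_u\le1/4$. Between $q_u$ and $-q_v$ we have $g''\ge1/p_e$. So the new term of $u$ is at most
\[
(m_u-c_e)g(q_u)+c_eg(q_v)-\tfrac38c_e(q_u+q_v)^2/p_e.
\]
Adding the same bound for $v$ shows that $\Psi$ drops by at least $\frac34c_e(q_u+q_v)^2/p_e$. The sum $|q_u|+|q_v|$ keeps at least half of its value.

Next raise $m_u$ and $m_v$ by $\bar w_e\le1/32$. During this stage each ratio keeps at least $32/33$ of its absolute value. So $\Psi$ drops by at least $\bar w_e\max\{0,\ p_e/5-3\rho\}$.

All drops together are at most $7B$, which gives the first bound. For the second, note also that $\rho\sum_{e\cap H\ne\emptyset}\bar w_e\le7\rho|H|\le7$.
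\end{proof}

Let $\Theta=\sum_e|w'_e-w_e|$, summed over all edges of $S'$.

\begin{lemma}\label{lem:flow}
$B=O(\lambda)$ and $\Theta=O(\lambda^{3/2})$.
\end{lemma}
\begin{proof}
Each edge changes at most two coordinates of $\Delta$. So, with maxima taken over time,
\begin{equation}\label{eq:sup}
\sum_{v\in V}\max|\Delta_v|\le2\Theta.
\end{equation}
Call an ordinary edge \emph{weak} if $c_e\le128\eta e^{-\lambda}$, and \emph{strong} otherwise. A strong edge meets $H$, and \eqref{eq:c} gives $c_e\le256\lambda\bar w_e$ for it. By Cauchy--Schwarz and Lemma~\ref{lem:pot}, the strong edges contribute
\[
\Theta_{\rm s}\le\Big(\sum_e\frac{c_e(q_u+q_v)^2}{p_e}\Big)^{1/2}\Big(\sum_{e\ \rm strong}c_ep_e\Big)^{1/2}=O(\sqrt\lambda\,B).
\]

Let $A$ and $A'$ be the totals sent along weak edges to nodes in $H$ and to nodes outside $H$, respectively. Weak edges contribute at most $A+A'$ to $\Theta$. Every node has at most $k$ edges into $H$, so \eqref{eq:sup} gives
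\[
A\le128\eta e^{-\lambda}k\cdot2\Theta=8(k/D)e^{-\lambda}\Theta\le\Theta/4.
\]
Everything counted in $A'$ is sent by a node of $H$. Track the nonnegative quantity $\sum_{v\in H}|\Delta_v|$, using \eqref{eq:send} on weak edges. This gives $0\le7+2\Theta_{\rm s}+A-A'$. Consequently
\[
\Theta\le7+\Theta_{\rm s}+A+A'\le14+3\Theta_{\rm s}+\Theta/2,
\]
and so $\Theta=O(\sqrt\lambda B)$.

Finally, the graph is simple, so a node receives from each other node at most once. By \eqref{eq:c}, \eqref{eq:send} and \eqref{eq:sup}, $\Delta^*\le\eta+128\eta\Theta$. Since $k\eta\le e^\lambda$, we get $k\Delta^*=O(e^\lambda\sqrt\lambda B)$. Hence $B\le O(\lambda)+\ln B\le O(\lambda)+B/2$, and both claims follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}

\para{Item 1.}
At most $2D$ edges at $v^+$ have $y'_e>0$. Let $e$ be ordinary with $y_e\ne y'_e$. Then $e$ meets $H$. In one of the runs both loads are below $17/16$, so $\bar w_e\ge\eta/2$. Since $\psi$ is Lipschitz,
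\[
|y_e-y'_e|=O(|\Delta_u|+|\Delta_v|)=O(D\,\bar w_ep_e).
\]
Sum over $e$ and apply Lemmas~\ref{lem:pot} and~\ref{lem:flow}.

\para{Item 2.}
If $u\notin H$, it approves all its edges in both runs. Let $u\in H$. An edge $e$ at $u$, other than its final edge, is the last one that $u$ approves with probability $\psi(a_u)-\psi(a_u+w_e)$. The remaining probability goes to approving every edge. Since $\psi'$ is bounded and Lipschitz, the displayed probability differs between the runs by $O(|w_e-w'_e|+w_e|\Delta_u|)$. The second term vanishes on edges at $v^+$ and is $O(\bar w_ep_e)$ on ordinary edges. Summing over $u\in H$ and its edges gives $O(\Theta+B)=O(\lambda^{3/2})$. \qed

\section{From Restricted Privacy to Node Privacy}\label{sec:trans}

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\eps\in(0,1]$. Either let $\delta\in(0,1/2]$ and $\ell=\ln(2T/\delta)/\eps$, or let $\delta=0$ and consider streams with at most $\ell=n$ nodes. Let $L=\ln(2+\ell/D)$. Then Algorithm 2 satisfies the following.
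\begin{enumerate}
\item \textbf{(Edge-private base.)} If the base is $D$-restricted $\big(\frac{c\eps}{DL},\frac{c\delta}{DL}\big)$-edge-DP, the result is $(\eps,\delta)$-node-DP.
\item \textbf{(Node-private base.)} If the base is $2D$-restricted $\big(\frac{c\eps}{L^{3/2}},\frac{c\delta}{L^{3/2}}\big)$-node-DP, the result is $(\eps,\delta)$-node-DP.
\item \textbf{(Accuracy.)} As long as the input is $D$-bounded, the base receives it unchanged and all its answers are released, with probability $1$.
\item \textbf{(Efficiency.)} The overhead is $O(1)$ operations per node, edge and time step, and $O(1)$ stored numbers per node.
\end{enumerate}
\end{theorem}

\begin{center}
\fbox{\parbox{0.93\textwidth}{
\textbf{Algorithm 2.} The transformation.

If $\delta>0$, let $b=\frac8\eps\ln\frac{8(T+1)}\delta$ and $k=128(56b+14)$. If $\delta=0$, let $k=n$. Set $\lambda=4+\ln(1+k/D)$.

At each time $t$:
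\begin{enumerate}
\item Process the new batch. For an edge-private base, use $\Pi^{\rm edge}$ followed by the projection of (F2). For a node-private base, use $\Pi^{\rm node}$.
\item If $\delta>0$ and $Q_t/14+\nu_t>2b+\nu_0$, halt and release $\bot$ from now on. Here $\nu_0,\nu_1,\dots$ are the noise variables of (F3), each clipped to $[-b,b]$.
\item Otherwise pass the projected batch to the base and release its answer.
\end{enumerate}}}
\end{center}

\subsection{From Independent Rounding to Privacy}

A bound on expected distance does not by itself imply privacy. It does when the random choices are independent. In the next lemma each coordinate has finitely many values, including a special value $\star$ meaning ``deleted''.

\begin{lemma}\label{lem:round}
Let $Z$ and $Z'$ each have independent coordinates, with $\sum_i\TV(Z_i,Z'_i)\le K$. Let $\mathcal Z$ contain the supports of $Z$ and $Z'$ and be closed under setting a coordinate to $\star$. Suppose $\eps_1\le1$, and $\mathcal M(z)\approx_{\eps_1,\delta_1}\mathcal M(z')$ whenever $z\in\mathcal Z$ and $z'$ is $z$ with one coordinate set to $\star$. Then $\mathcal M(Z)\approx_{\eps',\delta'}\mathcal M(Z')$, where $\eps'=14K\eps_1$ and $\delta'=8Ke^{\eps'}\delta_1$.
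\end{lemma}
\begin{proof}
Let $\pi_i=\TV(Z_i,Z'_i)$. Let $Z''_i$ have the pointwise minimum of the two laws, with the missing mass $\pi_i$ added to $\star$. Move from $Z$ to $Z''$ and then to $Z'$, changing the law of one coordinate at a time. Every hybrid is supported on $\mathcal Z$.

Fix an output event and a step that changes coordinate $i$. Let $G(x)$ be the probability of the event when that coordinate is $x$, for the values $x$ possible before or after the step. Comparing through $\star$ gives $\max G\le e^{2\eps_1}\min G+4\delta_1$. So the probabilities $P,P'$ of the event on the two sides of the step satisfy, in either order,
\[
P\le P'+\pi_i(\max G-\min G)\le(1+7\pi_i\eps_1)P'+4\pi_i\delta_1.
\]
Chain these inequalities. The numbers $\pi_i$ sum to at most $2K$ over all steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The test cannot fire while $Q_t=0$. Items 3 and 4 therefore follow from Lemma~\ref{lem:basic}, (F2) and the description of the algorithms. For privacy, note that $\lambda=O(L)$, and fix node neighbors $S,S'$.

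\para{The test.}
Suppose $\delta>0$. The queries $Q_t/14$ have sensitivity $1$ by Theorem~\ref{thm:stab}. Clipping changes some noise variable with probability at most $\delta/8$. By (F3), the halting time is $(\eps/2,\delta/2)$-node-DP. The test surely fires when $Q_t>56b$.

Let $t^*$ be the last time at which $\min\{Q_t,Q'_t\}\le56b$, or $0$ if there is none. After $t^*$ both executions release only $\bot$. At time $t^*$ both excesses are at most $56b+14$, so at most $k$ nodes are heavy. If $\delta=0$, take $t^*=T$, and the same bound is trivial. In both cases Theorem~\ref{thm:stab} applies to the prefixes through $t^*$.

The released sequence is a function of two independent objects: the halting time, and the answers through $t^*$ of the base run on the projected stream. It suffices to show that these answers satisfy $\approx_{\eps/2,\delta/2}$.

\para{Item 1.}
By (F2) we may treat the base as edge-DP on all streams, losing a constant factor. Add $v^+$ to the projection of $S$ as an isolated node, which is one edge-neighbor step. Then apply Lemma~\ref{lem:round} with one coordinate per edge of $S'$, recording whether it is output or deleted. Theorem~\ref{thm:stab} gives $K=O(DL)$, so a small enough $c$ suffices.

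\para{Item 2.}
Use one coordinate per node of $S'$, recording the segment of edges that it approves. The value $\star$ deletes the node, and $v^+$ has this value in the run on $S$. Let $\mathcal Z$ be the closure of the two supports under deletions. By Lemma~\ref{lem:basic}, every vector in $\mathcal Z$ describes a $2D$-bounded stream, so the restricted guarantee applies to it. Now use Lemma~\ref{lem:round} with $K=1+O(L^{3/2})$. \qed

\section{Algorithms for Basic Graph Statistics}\label{sec:apps}

Lemmas 5.3 and 5.4 of \cite{JSW24}, which build on \cite{SLMVC18,FHO21}, give $D$-restricted $\eps_0$-edge-DP algorithms for $T\ge2$. With probability $0.99$, their maximum error is $O(\Gamma\log^{3/2}T\log(dT)/\eps_0)$, where $d$ is the output dimension. Here $\Gamma=O(1)$ for edges and connected components, $\Gamma=O(D)$ for triangles and degree histograms, and $\Gamma=O(D^{j-1})$ for $j$-stars with $j$ fixed. Substituting $\eps_0=c\eps/(DL)$ gives the following.

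\begin{corollary}
With parameters as in Theorem~\ref{thm:main}, there are $(\eps,\delta)$-node-DP algorithms whose maximum error on $D$-bounded streams is, with probability $0.99$:
\begin{enumerate}
\item $O(DL\log^{5/2}T/\eps)$ for edges and connected components;
\item $O(D^2L\log^{5/2}T/\eps)$ for triangles;
\item $O(D^jL\log^{5/2}T/\eps)$ for $j$-stars;
\item $O(D^2L\log^{3/2}T\log(DT)/\eps)$ for degree histograms.
\end{enumerate}
\end{corollary}

Theorem 5.1 of \cite{JSW24} has $(D+\ell)^j$ where these bounds have $D^jL$. For constant $D$ and $\eps$, and $\delta=1/\mathrm{poly}(T)$, the triangle error improves from $\log^{9/2}T$ to $\log^{5/2}T\log\log T$.

\section{Tightness}\label{sec:lower}

\begin{definition}[Wrapper]\label{def:wrapper}
A \emph{wrapper} is an online randomized procedure that uses one execution of a base algorithm whose code it cannot see. At each step it either halts for good, or gives the base the arriving nodes and some of the arriving edges and releases the answer. On each $D$-bounded stream, with probability at least $1/2$, it passes every edge and never halts.
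\end{definition}

\begin{theorem}[Lower bounds]\label{thm:lower}
There are absolute constants $C,h_0$ such that the following hold for all integers $h_0\le h\le T$ and all $\eps\in(0,1]$.
\begin{enumerate}
\item \textbf{(Projections.)} Let $256^hD\le n$. Let $\Pi$ be an online randomized map on streams that fixes all $D$-bounded streams. For some node neighbors with at most $n$ nodes, every coupling of the two outputs has expected edge distance at least $Dh/16$. If the outputs are $D'$-bounded, then for some such neighbors every coupling has expected node distance at least $Dh/(32D')$.
\item \textbf{(Arbitrary algorithms.)} Let $256^h\le1/(\eps D)$ and $\delta\le\eps^2$. There is an online $\frac{C\eps}{D\sqrt h}$-edge-DP algorithm such that no online $(\eps,\delta)$-node-DP algorithm has the same output distribution on all $D$-bounded streams.
\item \textbf{(Wrappers.)} Let $0<\delta\le\eps^2$ and $16^h\le\ln(1/\delta)/(10\eps D)$. For every wrapper there is an online $\frac{25\eps}{Dh}$-edge-DP base for which the result is not $(\eps,\delta)$-node-DP, even on streams with $\mathrm{poly}(D/\delta)$ nodes.
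\end{enumerate}
\end{theorem}

In the regime of Table~\ref{tab}, item 3 allows $h=\Omega(L)$. An $\eps_0$-edge-DP algorithm is $D'$-restricted $D'\eps_0$-node-DP. So for node-private bases with degree bound $D'=O(D)$, items 2 and 3 give losses $\Omega(\sqrt h)$ and $\Omega(h)$.

\subsection{A Lemma on Forests}

A \emph{timed forest} is a forest whose edges each carry a time in $\{1,\dots,h\}$ and a sign. We identify isomorphic timed forests and ignore isolated vertices. Write $G-v$ for $G$ without the edges at $v$, and $\sqcup$ for disjoint union. An edge is \emph{early} if all edges adjacent to it have strictly later times. Let $N=16^h$.

\begin{lemma}\label{lem:forest}
Let $\Phi$ be defined on timed forests with at most $N$ edges, and suppose $\|\Phi(G)-\Phi(G-v)\|\le K$ always.
\begin{enumerate}
\item[(a)] Suppose $\Phi$ is real-valued, and changing an early edge from negative to positive raises it by at least $1$. Then $K\ge h/8$.
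\item[(b)] Suppose $\Phi$ maps to $\R^h$ with the $\ell_p$ norm, $p\in\{1,2\}$. Suppose $\Phi_t$ depends only on edges of time at most $t$, and adding an isolated positive edge of time $t$ raises $\Phi_t$ by at least $1/2$. Then $K\ge h^{1/p}/8$.
\end{enumerate}
\end{lemma}
\begin{proof}
We maintain two rooted trees $X,Y$, initially single vertices, with roots $r_X,r_Y$. For $t=h,h-1,\dots,1$, choose a sign and form $Z$ by joining the roots with an edge of that sign and time $t$. Then either replace $X$ by $Z$ rooted at $r_X$, or replace $Y$ by $Z$ rooted at $r_Y$.

Over all choices, fewer than $4^h$ trees $Z$ arise, each with fewer than $2^h$ edges. Let $R$ be a random forest containing, for each isomorphism type among them, an independent uniform number of copies in $\{0,\dots,h-1\}$. All forests below have at most $h8^h\le N$ edges. Define
\[
f(X\mid A)=\E\big[\Phi(R\sqcup A\sqcup X)-\Phi(R\sqcup A\sqcup(X-r_X))\big],\qquad f(X)=f(X\mid\emptyset).
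\]
The quantity inside the expectation has norm at most $K$. Also $\TV(R\sqcup Y,R)\le1/h$. Hence $\|f(X\mid Y)-f(X)\|\le2K/h$, and likewise with $X,Y$ exchanged.

In round $t$ let $W_t=\E[\Phi(R\sqcup Z)-\Phi(R\sqcup X\sqcup Y)]$. Since $Z-r_X=(X-r_X)\sqcup Y$, and symmetrically for $r_Y$,
\[
f(Z\text{ rooted at }r_X)=W_t+f(X\mid Y),\qquad f(Z\text{ rooted at }r_Y)=W_t+f(Y\mid X).
\]
So the round changes $f(X)-f(Y)$ by $+W_t$ or $-W_t$, as we choose, up to an error of norm $2K/h$. This difference starts at zero and always has norm at most $2K$. For every sequence of choices, therefore,
\begin{equation}\label{eq:4K}
\Big\|\sum_t\pm W_t\Big\|\le4K.
\end{equation}

For (a), the joining edge is early, so its two signs give values of $W_t$ at least $1$ apart. Choose a sign with $|W_t|\ge1/2$, and then the replacement that makes the term positive. Now \eqref{eq:4K} gives $h/2\le4K$.

For (b), use positive edges. The trees $X,Y$ have only edges later than $t$. So coordinate $t$ of $W_t$ is at least $1/2$, and its earlier coordinates vanish. In particular, the sum $x$ of the terms chosen before round $t$ has $x_t=0$. By convexity in the other coordinates,
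\[
\tfrac12\big(\|x+W_t\|_p^p+\|x-W_t\|_p^p\big)\ge\|x\|_p^p+2^{-p}.
\]
Choosing the better option in each round gives $h^{1/p}/2\le4K$.
\end{proof}

\para{From Forests to Streams.}
Given a timed forest $G$, replace each vertex by $D$ nodes. Replace each edge by a \emph{block}, a copy of $K_{D,D}$ arriving at that edge's time. At each time $t\le h$, add $M_t\le M$ disjoint \emph{spare} blocks, where $M$ is chosen below. Pad with isolated nodes to a total of $n_0=2D(N+hM)$. All nodes arrive at time $1$ and receive the identifiers $1,\dots,n_0$ in uniformly random order. Signs do not appear in the stream.

Passing from $G$ to $G-v$ changes only the edges at $D$ nodes, and so moves the stream by node distance at most $2D$. If $G$ is empty, the stream is $D$-bounded.

\subsection{Proofs of Items 1 and 2}

Take $M=4hN$, so that $n_0\le256^hD$.

\begin{lemma}\label{lem:count}
Let $U$ map streams on these $n_0$ nodes to $\R^h$, with $U_t$ depending only on the prefix through time $t$. Suppose $U_t$ equals the number of edges arriving at time $t$ whenever the stream consists of disjoint blocks, at most $M$ per step. Suppose changing the edges at one node changes $U$ by at most $K_0$ in $\ell_p$, where $p\in\{1,2\}$. Then $K_0\ge Dh^{1/p}/8$.
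\end{lemma}
\begin{proof}
Draw the $M_t$ independently and uniformly from $\{0,\dots,M-1\}$. Let $\Phi(G)$ be the expectation of $U/D^2$ on the stream of $G$. It satisfies the Lipschitz condition of Lemma~\ref{lem:forest} with $K=K_0/D$, and $\Phi_t$ depends only on edges of time at most $t$. We may assume $K\le h$.

For fixed spare counts, deleting the edges of $G$ one vertex at a time shows that $U_t/D^2$ is within $KN\le M/4$ of $M_t$. Adding an isolated edge of time $t$ to $G$ has the same effect as raising $M_t$ by one. The average of this effect over $M_t$ telescopes, and is at least $(M-2\cdot M/4)/M=1/2$. Apply Lemma~\ref{lem:forest}(b).
\end{proof}

\para{Item 1.}
Let $U_t$ be the expected number of edges that $\Pi$ outputs at time $t$. The $\ell_1$ distance between the per-step edge counts of two streams is at most their edge distance. If both streams are $D'$-bounded, it is also at most $2D'$ times their node distance. Changing the edges at one node takes two node-neighbor steps. Lemma~\ref{lem:count} with $p=1$ gives both claims. \qed

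\para{Item 2.}
Let $\eps_0=C\eps/(D\sqrt h)$. At time $t$, the base outputs an independent $o_t\in\{-1,1\}$ with mean $\frac12\min\{1,\eps_0e_t\}$, where $e_t$ is the number of arriving edges. Both outcomes have probability at least $1/4$, and one edge changes these probabilities by at most $\eps_0/4$. So the base is $\eps_0$-edge-DP.

Suppose an online $(\eps,\delta)$-node-DP algorithm agrees with it on $D$-bounded streams. Replace any of its outputs outside $\{-1,1\}$ by zero, and put $U_t=2\E[o_t]/\eps_0$. We have $n_0\le1/\eps$, so $\eps_0D^2M\le C/h^{3/2}\le1$ when $h_0$ is large. Thus $U$ counts edges as Lemma~\ref{lem:count} requires.

Fix a unit vector $x\in\R^h$ and let $\zeta=\langle x,o\rangle$, so $|\zeta|\le\sqrt h\le1/\eps$. On the edgeless stream $o$ is uniform, and $\E|\zeta|\le1$. Every stream on these nodes is within node distance $2n_0$ of that one. By (F1), on every such stream
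\[
\E|\zeta|\le e^2(1+2n_0\delta\sqrt h)=O(1).
\]
Now apply (F1) at distance two to the positive and negative parts of $\zeta$. Changing the edges at one node changes $\E\zeta$ by $O(\eps+\delta\sqrt h)=O(\eps)$. Since $x$ was arbitrary, $U$ has $\ell_2$ sensitivity $K_0=O(\eps/\eps_0)=O(D\sqrt h/C)$. For large $C$ this contradicts Lemma~\ref{lem:count}. \qed

\subsection{Proof of Item 3}

Let $\eps_0=25\eps/(Dh)$ and $\xi=\eps DN$, so that $e^\xi\le\delta^{-0.1}$. For large $h_0$ we have $\eps_0\le1$ and $\eps_0D^2N\le\xi$. The hypotheses also give $N\le\delta^{-1/2}\ln(1/\delta)$, so we may assume that $\delta$ is below any fixed constant. Use $M_t=M=\lceil8\delta^{-0.3}/\eps_0\rceil$ spare blocks at every time. Then $n_0=\mathrm{poly}(D/\delta)$. Suppose that some wrapper makes every $\eps_0$-edge-DP base $(\eps,\delta)$-node-DP.

\para{The base algorithms.}
Fix $G$ and the identifiers. For an edge set $E$, let $\sigma(E)$ be the number of its edges in positive blocks, minus the number in negative blocks, minus the number of spare edges missing from $E$. The base outputs $0$ at every time except $h$. At time $h$ it outputs $1$ with probability $\frac12e^{\eps_0\sigma(E)-\xi}\le\frac12$, where $E$ is the set of edges it has received, and outputs $0$ otherwise. This base is $\eps_0$-edge-DP.

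The wrapper sees only zeros before choosing $E$, so its choices do not depend on which of these bases it runs. On the stream of $G$, define
\[
P(G)=\E\big[e^{\eps_0\sigma(E)}\,\mathbf 1\{\text{no halt through time }h\}\big],\qquad\Phi(G)=\frac{\ln P(G)}{\eps_0D^2},
\]
where the expectation includes the identifiers.

\para{The Lipschitz condition.}
Let $G'$ be $G$ or a subforest of $G$. The wrapper never adds edges. So with the base for $G$ and the stream of $G'$, it releases $1$ with average probability $\frac12e^{-\xi}P(G')$. If the streams of $G$ and $G'$ are at node distance at most $r$, then (F1) gives
\begin{equation}\label{eq:P}
P(G)\le e^{r\eps}\big(P(G')+2e^\xi r\delta\big),\quad\text{and likewise with $G,G'$ exchanged.}
\end{equation}
By Definition~\ref{def:wrapper}, $P(\emptyset)\ge1/2$. Take $G'=\emptyset$ and $r=2DN$. Since $DN\delta=\xi\delta/\eps\le e^\xi\delta^{1/2}$, every $G$ satisfies
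\[
P(G)\ge\tfrac12\delta^{0.2}-4\delta^{0.3}\ge\tfrac14\delta^{0.2}.
\]
Next take $G'=G-v$ and $r=2D$. The additive term in \eqref{eq:P} is at most $4D\eps\delta^{0.4}\le D\eps\min\{P(G),P(G')\}$. Hence $|\ln P(G)-\ln P(G-v)|\le3D\eps$. So $\Phi$ satisfies the Lipschitz condition with $K=3h/25<h/8$.

\para{Early edges.}
Let $G_+$ and $G_-$ differ only in the sign of an early edge of time $t$. Consider its block together with the $M$ spare blocks of time $t$. Let $J$ count those that the wrapper does not pass in full, with $J=0$ if it has halted by time $t$.

These $M+1$ blocks are isomorphic components of the prefix through time $t$, and the identifiers are random. Given $J$, the early block is therefore incomplete with probability $J/(M+1)$. In that event $\eps_0\sigma(E)\le\xi-\eps_0(J-1)$. The contribution of this event to $P(G_-)$ is at most
\[
e^\xi\max_{J}\frac{Je^{-\eps_0(J-1)}}{M+1}\le\frac{e^\xi}{\eps_0M}\le\frac{\delta^{0.2}}8\le\frac{P(G_-)}2.
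\]
Making the edge positive never lowers $\sigma(E)$, and it raises $\sigma(E)$ by $2D^2$ when the block is complete. Thus
\[
P(G_+)\ge\tfrac12\big(e^{2\eps_0D^2}+1\big)P(G_-)\ge e^{\eps_0D^2}P(G_-).
\]
So $\Phi(G_+)\ge\Phi(G_-)+1$. Lemma~\ref{lem:forest}(a) gives $K\ge h/8$, a contradiction. \qed

\end{document}
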